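\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}

\title{A short proof of the convergence of likelihood ratio derivatives
under a hidden Markov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a study of multiple testing under a finite state hidden Markov model,
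Chi (2011) proved that the conditional likelihood ratio of a hidden state,
together with its derivatives in the signal strength, converges
exponentially fast as the observation window grows. We give a short,
elementary proof. The effect of one additional observation is written
exactly as a sum over pairs of hidden paths that do not meet, and the sum
is differentiated term by term. All orders of derivative are covered at
once, with no contraction estimate and no induction on the order. The
argument also weakens the integrability assumptions.
\end{abstract}

\section{Introduction}

When hypotheses are arranged along a chain, the data at one site carry
information about the hypotheses at the others. The hidden Markov model
(HMM) is a standard description of this situation. The $t$th null is true
or false according to the state $\eta_t$ of an unobserved Markov chain,
and $X_t$ is a noisy observation of $\eta_t$. If the parameters are known,
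optimal tests are based on the conditional odds that each null is false
given the data \cite{suncai}.

Chi \cite{chi} examined how dependence affects these odds, or likelihood
ratios, by expanding them in a parameter $\eps$ that measures the strength
of the signal. The expansions rest on the main theorem of that paper
(Theorem 2.1), by which the ratio based on $X_{-m},\ldots,X_n$ and its
derivatives in $\eps$ converge exponentially fast as $m,n\to\infty$. The
proof occupies Sections 4.1--4.4 of \cite{chi}. It establishes a
contraction for ratios of entries of matrix products, differentiates the
recursion, and shows by induction on the order that every derivative obeys
a perturbed contraction. Our aim is to replace this analysis with a single
identity. The case of two states suggests what the identity should be.

\begin{example}\label{ex:binary}
Let $\eta$ be a stationary chain on $\{0,1\}$ with marginal law $P$ and
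transition matrix $Q$. Let $\psi_s(a)>0$ be the likelihood of state $a$
given $X_s$, and put $\Psi_s=\mathrm{diag}(\psi_s(0),\psi_s(1))$. The odds
of $\eta_0=1$ given $X_0,\ldots,X_n$ are $A_n/B_n$, where, with
$G=\mathrm{diag}(P(0),P(1))\,\Psi_0Q\cdots\Psi_{n-1}Q$,
\[
\begin{pmatrix}B_{n-1}&B_n\\ A_{n-1}&A_n\end{pmatrix}
=G\begin{pmatrix}1&\psi_n(0)\\ 1&\psi_n(1)\end{pmatrix}.
\]
Taking determinants,
\[
\frac{A_n}{B_n}-\frac{A_{n-1}}{B_{n-1}}
=\frac{P(0)P(1)(\det Q)^n\,[\psi_n(1)-\psi_n(0)]}{B_{n-1}B_n}
\prod_{s=0}^{n-1}\psi_s(0)\psi_s(1).
\]
The cancellation that makes the difference small has taken place
identically in $\eps$, so differentiation cannot undo it. Moreover, the
two terms of $\det Q=Q_{00}Q_{11}-Q_{01}Q_{10}$ are the two ways in which
paths in different states can stay apart for one step. The right-hand side
is thus a signed sum over pairs of paths that never meet.
\end{example}

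With more states the product formula is lost, but the sum over nonmeeting
paths remains. Two things then have to be checked. First, a derivative of
any term of the sum exceeds the term by at most a subexponential factor.
Second, the total weight of the terms is, up to normalization, the
probability that two independent posterior paths fail to meet, which is
exponentially small. Neither step needs stationarity or positive one-step
transition probabilities.

There is a substantial literature on derivatives in HMMs. Le Gland and
Mevel \cite{lgm} prove exponential forgetting for the prediction filter
and its first derivative. Bickel, Ritov and Ryd\'en \cite{brr} bound higher
derivatives of the log-likelihood through conditional cumulants. Tadi\'c
and Doucet \cite{td} treat filter derivatives of all orders, under a
one-step mixing condition, by a recursion in the order. For switching
diffusions, Cheng \cite{cheng} passes from contraction of the filter to
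forgetting of its first two derivatives by central differences and a bound
on the third. The proof below needs no prior forgetting theorem and no
spare derivative.

Its ingredients are classical. Exchanging two paths where they meet is the
device of Karlin and McGregor \cite{km}. Van den Berg \cite{vdb} used the
disagreement of two independent copies to compare Gibbs measures, and exact
swapping identities close to our Lemma~\ref{lem:swap} appear in
\cite{ahp}. The idea of deriving smoothness in disordered spin systems from
expansions with probabilistically small terms is found in \cite{dkp}.
Lemma~\ref{lem:lower} is a standard minorization (compare \cite{ls}). Bounds
on relative derivatives like those of Lemma~\ref{lem:rel}, and the
Borel--Cantelli argument for their growth, occur in
\cite[Lemmas 4.7 and 4.8]{chi}. What we add is the observation that the
swapping identity can be differentiated term by term, and that this gives
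the whole theorem. No result of these papers is assumed.

Section~\ref{sec:main} describes the model and states the theorem, the
estimate behind it, and two corollaries that recover the other convergence
theorems of \cite{chi}. All proofs are in Section~\ref{sec:proof}.

\section{Main results}\label{sec:main}

\subsection{The HMM setup}

The hidden process $\eta=(\eta_t,\,t\in\Ints)$ takes values in a finite set
$\cH$. The nonempty subsets $\cH_0$ and $\cH_1$ consist of the states under
which the null is true and false, respectively. The noise
$Z=(Z_t,\,t\in\Ints)$ and the observations take values in Euclidean spaces,
and are related by
\[
X_t(\eps)=\varphi(Z_t,\theta_{\eta_t}(\eps)),\qquad \eps\in\Reals^p,
\]
for given measurable maps $\varphi$ and $\theta_a$, $a\in\cH$. Derivatives
are taken in $\eps$ with $Z$ and $\eta$ held fixed. For a multi-index
$\nu$, we write $F^{(\nu)}$ for the corresponding partial derivative and
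$|\nu|$ for its order. Intervals of sites are intervals of integers. Put
$P_t(a)=\Prob\{\eta_t=a\}$ and $P_{st}(a,b)=\Prob\{\eta_t=b\mid\eta_s=a\}$.

\subsubsection*{Assumptions}
\begin{enumerate}
\item The $Z_t$ are i.i.d.\ and independent of $\eta$, and
$\varphi(Z_t,\vartheta)$ has a density $f(\cdot,\vartheta)$ for every
parameter value $\vartheta$.
\item $\eta$ is Markov, and for some integer $\kappa\ge1$ and some
$\phi_*>0$, we have $P_{st}(a,b)\ge\phi_*$ for all states $a,b$ whenever
$|s-t|\ge\kappa$.
\item For all $z,a,b$, the function
$f_{z,ab}(\eps):=f(\varphi(z,\theta_a(\eps)),\theta_b(\eps))$ is positive,
finite and continuous.
\item For some integer $q\ge1$, all $f_{z,ab}$ belong to $C^{(q)}$, and
$\E\ln[1+M(Z_0,R)]<\infty$ for every $R>0$, where
\[
M(z,R)=\sup\bigl\{|(\ln f_{z,ab})^{(\nu)}(\eps)|:\
1\le|\nu|\le q,\ |\eps|\le R,\ a,b\in\cH\bigr\}.
\]
\end{enumerate}

\subsubsection*{Remarks}
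1. Assumptions 1--3 are those of \cite{chi}. Assumption 4 is weaker than
its counterpart there, which requires
$\Prob\{M(Z_0,R)\ge u\}=O((\ln u)^{-c})$ for some $c>2$.

2. Assumption 2 implies $P_t(a)\ge\phi_*$ for all $t$ and $a$.

3. In the testing problem $\cH_0$ and $\cH_1$ partition $\cH$. The proofs
use only that both are nonempty.

\subsection{Derivatives of full likelihood ratios}

Let $\psi_s(\eps,c)=f_{Z_s,\eta_sc}(\eps)$ be the likelihood of state $c$
at site $s$. Let $\E_\sigma$ denote expectation over a copy $\sigma$ of
$\eta$ that is independent of $(\eta,Z)$. For finite $S\subset\Ints$,
Bayes' formula gives the odds of $\eta_t\in\cH_1$ against $\eta_t\in\cH_0$,
given $X_s(\eps)$, $s\in S$, as
\begin{equation}\label{eq:rho}
\rho_{t,S}(\eps)=
\frac{\E_\sigma\bigl[\one\{\sigma_t\in\cH_1\}
\prod_{s\in S}\psi_s(\eps,\sigma_s)\bigr]}
{\E_\sigma\bigl[\one\{\sigma_t\in\cH_0\}
\prod_{s\in S}\psi_s(\eps,\sigma_s)\bigr]}.
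\end{equation}
Write $\rho_{t,mn}=\rho_{t,[-m,n]}$ and
$\|F\|_R=\max_{|\nu|\le q}\sup_{|\eps|\le R}|F^{(\nu)}(\eps)|$.

\begin{theorem}\label{thm:main}
Under Assumptions 1--4, there is a deterministic nondecreasing function
$r:(0,\infty)\to(0,1)$ such that, almost surely, the following hold for all
$t\in\Ints$.
\begin{enumerate}
\item $\rho_{t,mn}\in C^{(q)}$ for all $m$ and $n$.
\item The limit $\rho_t(\eps)=\lim_{m,n\to\infty}\rho_{t,mn}(\eps)$ exists
and is strictly positive for all $\eps$.
\item $\rho_t\in C^{(q)}$, and for all $R>0$,
\[
\|\rho_{t,mn}-\rho_t\|_R=o\bigl(r(R)^{m\wedge n}\bigr),\qquad m,n\to\infty.
\]
\end{enumerate}
\end{theorem}

This contains Theorem 2.1 of \cite{chi}, where the rate is allowed to
depend on $t$ and $\nu$ as well. For each $\eps$, martingale convergence
identifies $\rho_t(\eps)$ almost surely with the full likelihood ratio,
that is, the odds given all the observations.

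The theorem follows by summing a bound on the effect of one observation.
To state the bound, fix $t\in\Ints$ and $R>0$, and define
\begin{gather*}
\gamma_s=\inf_{|\eps|\le R}\ \min_{a,b,c\in\cH}
\frac{f_{Z_s,ab}(\eps)}{f_{Z_s,ac}(\eps)},\qquad
\delta_u=\phi_*^2\prod_{|s-u|<\kappa}\gamma_s,\\
\Pi_d^{\pm}=\prod_{1\le i<d/(2\kappa)}(1-\delta_{t\pm2\kappa i}),\qquad
V_d=\sum_{|s-t|\le d}[1+M(Z_s,R)].
\end{gather*}
These random variables depend only on $Z$. By Assumption 3 and compactness,
$\gamma_s$ and $\delta_u$ lie in $(0,1]$.

\begin{prop}\label{prop:one}
Let Assumptions 1--4 hold. Let $v=t\pm d$ with $d\ge1$, let
$S\subset[t-d,t+d]\setminus\{v\}$, and put $S'=S\cup\{v\}$. Then for
$|\nu|\le q$ and $|\eps|\le R$,
\begin{equation}\label{eq:one}
\bigl|(\rho_{t,S'}-\rho_{t,S})^{(\nu)}(\eps)\bigr|
\le\delta_t^{-2}\,(4q^2V_d)^{|\nu|}\,\Pi_d^{\pm}.
\end{equation}
For $\nu=0$ the bound is $\delta_t^{-2}\Pi_d^\pm$, and Assumption 4 is not
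needed.
\end{prop}

In \cite{chi}, the main theorem is deduced from results on the one-sided
ratios
\[
\Lambda_{\pm n,a}(\eps)=
\frac{\E_\sigma[\prod_{s=1}^n\psi_{\pm s}(\eps,\sigma_{\pm s})
\mid\sigma_0=a]}
{\E_\sigma[\prod_{s=1}^n\psi_{\pm s}(\eps,\sigma_{\pm s})
\mid\sigma_0=\imath]},
\]
where $\imath$ is a fixed state. We do not need these results, but they
come out of the same estimate. The next corollary contains Theorems 2.2
and 2.3 of \cite{chi}.

\begin{cor}\label{cor:one-sided}
Under Assumptions 1--3, almost surely, there are strictly positive
continuous functions $\sL_a^\pm$, $a\in\cH$, such that
$\sup_{|\eps|\le R}|\Lambda_{\pm n,a}-\sL_a^\pm|=o(r(R)^n)$ for all $R>0$.
Under Assumptions 1--4, moreover, $\sL^\pm_a\in C^{(q)}$ and
$\|\Lambda_{\pm n,a}-\sL_a^\pm\|_R=o(r(R)^n)$.
\end{cor}

The last result is Theorem 2.4 of \cite{chi}, with $q$ moments in place of
$q^2(q+1)/2$.

\begin{cor}\label{cor:mean}
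Let Assumptions 1--4 hold with $\kappa=1$, and let
$\E[M(Z_0,R)^q]<\infty$ for all $R>0$. Then
$\phi_*^3\le\Lambda_{\pm n,a}\le\phi_*^{-3}$, and for $|\nu|\le q$,
\[
\bigl(\E[\ln\sL_a^\pm\mid\eta]\bigr)^{(\nu)}
=\E[(\ln\sL_a^\pm)^{(\nu)}\mid\eta]
=\lim_{n\to\infty}\E[(\ln\Lambda_{\pm n,a})^{(\nu)}\mid\eta].
\]
\end{cor}

\section{Technical details}\label{sec:proof}

\subsection{Some inequalities}

Fix $R>0$. For positive $F\in C^{(q)}$, let $\langle F\rangle$ be the
smallest $K\ge0$ such that
\[
|F^{(\nu)}(\eps)|\le K^{|\nu|}F(\eps),\qquad 1\le|\nu|\le q,\quad|\eps|\le R.
\]

\begin{lemma}\label{lem:rel}
For positive $F,G\in C^{(q)}$,
\[
\langle F+G\rangle\le\max(\langle F\rangle,\langle G\rangle),\qquad
\langle FG\rangle\le\langle F\rangle+\langle G\rangle,\qquad
\langle1/F\rangle\le q\langle F\rangle.
\]
If $\ell\in C^{(q)}$ and $|\ell^{(\nu)}(\eps)|\le M$ for $1\le|\nu|\le q$
and $|\eps|\le R$, then $\langle e^\ell\rangle\le q(1+M)$.
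\end{lemma}

\begin{proof}
The first inequality is immediate, and the second follows from Leibniz's
rule and the binomial theorem. For the others, write a derivative of order
$k\le q$ as $\partial_1\cdots\partial_k$, each factor being a first order
partial derivative. By the chain rule,
\[
\partial_1\cdots\partial_k(g\circ F)
=\sum_{\cP}g^{(\#\cP)}(F)\prod_{I\in\cP}
\Bigl(\prod_{i\in I}\partial_i\Bigr)F,
\]
where $\cP$ runs over the partitions of $\{1,\ldots,k\}$. For $g(x)=1/x$,
the term indexed by $\cP$ is at most $(\#\cP)!\,\langle F\rangle^k/F$ in
absolute value. For $g=\exp$, with $\ell$ in place of $F$, it is at most
$(1+M)^ke^\ell$. Finally, $\sum_\cP(\#\cP)!\le k^k\le q^k$, because the sum
counts ordered partitions, and these are determined by the map sending each
element to the position of its block.
\end{proof}

\subsection{Basic facts}

Let $J$ be a finite interval containing $S$ and $[t-\kappa,t+\kappa]$. By a
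\emph{path} we mean a sequence $\sigma\in\cH^J$ for which
\[
\pi(\sigma):=P_{\min J}(\sigma_{\min J})
\prod_{s,\,s+1\in J}P_{s,s+1}(\sigma_s,\sigma_{s+1})
\]
is positive. The set of paths does not depend on $\eps$. Define the
positive functions of $\eps$
\[
w_S(\sigma)=\pi(\sigma)\prod_{s\in S}\psi_s(\eps,\sigma_s),\qquad
A_S=\sum_{\sigma_t\in\cH_1}w_S(\sigma),\qquad
B_S=\sum_{\sigma_t\in\cH_0}w_S(\sigma).
\]
Then $\rho_{t,S}=A_S/B_S$ by (\ref{eq:rho}). For fixed $\eps$, let $\mu_S$
be the probability measure on paths that is proportional to $w_S$.

\begin{lemma}\label{lem:lower}
If $[u-\kappa,u+\kappa]\subset J$ and $|\eps|\le R$, then for every
$c\in\cH$,
\[
\mu_S\{\sigma_u=c\mid\sigma_s,\ |s-u|\ge\kappa\}\ge\delta_u.
\]
\end{lemma}

\begin{proof}
Let the conditioning assign the states $a$ and $b$ to the sites $u-\kappa$
and $u+\kappa$. Under $\pi$, the Markov property shows that the conditional
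probability of $\sigma_u=c$ is
\[
\frac{P_{u-\kappa,u}(a,c)\,P_{u,u+\kappa}(c,b)}{P_{u-\kappa,u+\kappa}(a,b)}
\ge\phi_*^2.
\]
The conditional law under $\mu_S$ is obtained from that under $\pi$ by
weighting with $\prod_{s\in S,\,|s-u|<\kappa}\psi_s(\eps,\sigma_s)$ and
normalizing. The ratio of the smallest to the largest value of this weight
is at least $\prod_{|s-u|<\kappa}\gamma_s$.
\end{proof}

Taking $u=t$ and averaging over the conditioning, we get, for $|\eps|\le R$,
\begin{equation}\label{eq:positive}
\mu_S\{\sigma_t\in\cH_j\}\ge\delta_t\quad(j=0,1),\qquad
\delta_t\le\rho_{t,S}(\eps)\le\delta_t^{-1}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:one}}

Take $J=[t-d-\kappa,t+d+\kappa]$. Let $D$ be the set of pairs of paths
$(\sigma,\tau)$ such that $\sigma_u\ne\tau_u$ for all $u$ strictly between
$t$ and $v$. Put
\[
h(a,b)=\one\{a\in\cH_0,\,b\in\cH_1\}-\one\{a\in\cH_1,\,b\in\cH_0\},\qquad
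T_{\sigma\tau}=\frac{w_S(\sigma)\,w_{S'}(\tau)}{B_SB_{S'}}.
\]

\begin{lemma}\label{lem:swap}
For all $\eps$,
\begin{equation}\label{eq:swap}
\rho_{t,S'}-\rho_{t,S}
=\sum_{(\sigma,\tau)\in D}h(\sigma_t,\tau_t)\,T_{\sigma\tau}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is $(B_SA_{S'}-A_SB_{S'})/(B_SB_{S'})$, which is the sum
of $h(\sigma_t,\tau_t)T_{\sigma\tau}$ over all pairs of paths. Given
$(\sigma,\tau)\notin D$, let $u$ be the site nearest to $t$, among those
strictly between $t$ and $v$, at which $\sigma_u=\tau_u$. Exchange
$\sigma_s$ and $\tau_s$ at all sites $s$ on the same side of $u$ as $t$.

Each factor of $w_S$ involves one site or two adjacent sites. Since
$\sigma_u=\tau_u$, corresponding factors of $w_S(\sigma)$ and $w_S(\tau)$
are either both unchanged or exchanged. Also $\tau_v$ is unchanged. Hence
\[
w_S(\sigma)w_{S'}(\tau)=w_S(\sigma)w_S(\tau)\psi_v(\eps,\tau_v)
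\]
is preserved, and in particular the new sequences are paths. The sites of
agreement are preserved too, so the exchange is an involution on the
complement of $D$. It reverses the sign of $h(\sigma_t,\tau_t)$. The sum
over the complement of $D$ therefore vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
By Lemma~\ref{lem:rel},
$\langle\psi_s(\cdot,c)\rangle\le q[1+M(Z_s,R)]$. By the rules for products
and sums, $\langle F\rangle\le qV_d$ when $F$ is any of $w_S(\sigma)$,
$w_{S'}(\tau)$, $B_S$, $B_{S'}$. Hence
$\langle T_{\sigma\tau}\rangle\le2qV_d+2q^2V_d\le4q^2V_d$. As $D$ does not
depend on $\eps$ and $|h|\le1$, differentiating (\ref{eq:swap}) term by term
gives
\begin{equation}\label{eq:termwise}
\bigl|(\rho_{t,S'}-\rho_{t,S})^{(\nu)}\bigr|
\le(4q^2V_d)^{|\nu|}\sum_{(\sigma,\tau)\in D}T_{\sigma\tau},
\qquad|\eps|\le R.
\end{equation}
For $\nu=0$ this needs no smoothness. By (\ref{eq:positive}),
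\begin{equation}\label{eq:mass}
\sum_{(\sigma,\tau)\in D}T_{\sigma\tau}
=\frac{(\mu_S\otimes\mu_{S'})(D)}
{\mu_S\{\sigma_t\in\cH_0\}\,\mu_{S'}\{\tau_t\in\cH_0\}}
\le\delta_t^{-2}(\mu_S\otimes\mu_{S'})(D).
\end{equation}

On $D$, the paths differ at each of the sites $u=t\pm2\kappa i$,
$1\le i<d/(2\kappa)$. For such a site $u$, condition both paths on their
values at distance at least $\kappa$ from $u$, which include their values
at all the other such sites. Then $\sigma_u$ and $\tau_u$ remain
independent, so by Lemma~\ref{lem:lower} they agree with conditional
probability at least $\delta_u$. Treating the sites one at a time, we get
$(\mu_S\otimes\mu_{S'})(D)\le\Pi_d^\pm$. Together with (\ref{eq:termwise})
and (\ref{eq:mass}), this is (\ref{eq:one}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part 1 holds because $A_S$ and $B_S$ are finite sums of positive functions
in $C^{(q)}$. For the rest, fix $t$ and an integer $R\ge1$, and put
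\[
b_d=\delta_t^{-2}(4q^2V_d)^q\max(\Pi_d^+,\Pi_d^-),\qquad
r(R)=\exp\{-\E\delta_0/(3\kappa)\}\in(0,1).
\]
Assumption 4 and the Borel--Cantelli lemma give
$\ln[1+M(Z_s,R)]=o(|s|)$ almost surely as $|s|\to\infty$, so
$\ln V_d=o(d)$. The variables $\delta_{t+2\kappa i}$, $i\in\Ints$, are
bounded and i.i.d., since they depend on disjoint blocks of $Z$. By
$1-x\le e^{-x}$ and the strong law of large numbers,
$\limsup_d d^{-1}\ln b_d\le-\E\delta_0/(2\kappa)$ almost surely. Therefore,
almost surely,
\[
\beta_k:=2\sum_{d>k}b_d=o(r(R)^k).
\]
We work on the event of probability one on which this holds for all $t$ and
all integers $R\ge1$. This event depends only on $Z$.

Let $S$ be finite and $k\ge0$. Starting from $S\cap[t-k,t+k]$, add the
remaining sites of $S$ one by one, in order of their distance from $t$.
Proposition~\ref{prop:one} applies at each step, and each distance occurs at
most twice. Thus
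\begin{equation}\label{eq:tail}
\|\rho_{t,S}-\rho_{t,S\cap[t-k,t+k]}\|_R\le\beta_k.
\end{equation}
In particular, $\rho_{t,[t-k,t+k]}$ is a Cauchy sequence in every norm
$\|\cdot\|_R$. It converges in these norms to some $\rho_t\in C^{(q)}$, with
$\|\rho_t-\rho_{t,[t-k,t+k]}\|_R\le\beta_k$. By (\ref{eq:positive}),
$\rho_t\ge\delta_t>0$ on $\{|\eps|\le R\}$. If $k=m\wedge n-|t|\ge0$, then
$[t-k,t+k]\subset[-m,n]$, and (\ref{eq:tail}) gives
\[
\|\rho_{t,mn}-\rho_t\|_R\le2\beta_k=o(r(R)^{m\wedge n}).
\]
For noninteger $R$, set $r(R)=r(\lceil R\rceil)$. Since $\delta_0$ is
nonincreasing in $R$, the function $r$ is nondecreasing. This proves parts
2 and 3. \qed

\subsection{Proofs of the corollaries}

We treat $\Lambda_{n,a}$, the case of $\Lambda_{-n,a}$ being the same. Take
$t=0$, $\cH_1=\{a\}$ and $\cH_0=\{\imath\}$, as Remark 3 permits. Then
\begin{equation}\label{eq:Lambda}
\Lambda_{n,a}=\frac{P_0(\imath)}{P_0(a)}\,\rho_{0,[1,n]}.
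\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:one-sided}]
Under Assumptions 1--4, (\ref{eq:tail}) with $S=[1,n]$ gives
$\|\rho_{0,[1,n]}-\rho_{0,[1,k]}\|_R\le\beta_k$ for $n\ge k$. This yields
the convergence and its rate, and (\ref{eq:positive}) shows that the limit
is positive. Under Assumptions 1--3, use the same argument for $\nu=0$
alone, omitting the factor $(4q^2V_d)^q$ from $b_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Since $\kappa=1$ and site $0$ is not observed, the weight in the proof of
Lemma~\ref{lem:lower} is an empty product when $u=0$. So $\delta_t$ can be
replaced by $\phi_*^2$ in (\ref{eq:positive}), and hence in (\ref{eq:one}).
By (\ref{eq:Lambda}) and Remark 2,
$\phi_*^3\le\Lambda_{n,a}\le\phi_*^{-3}$. Summing (\ref{eq:one}) and using
$\Lambda_{0,a}=1$, we get, for $1\le|\nu|=k\le q$,
\[
\sup_n\sup_{|\eps|\le R}|\Lambda_{n,a}^{(\nu)}(\eps)|\le CG_k,\qquad
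G_k:=\sum_{d\ge1}V_d^k\,\Pi_d^+,
\]
with $C$ a constant. Each $Z_s$ is independent of all but at most one of
the factors of $\Pi_d^+$, and these factors are independent and lie in
$[0,1]$. Consequently,
\begin{align*}
\E\bigl[(V_d^k\,\Pi_d^+)^{q/k}\bigr]
&\le(2d+1)^{q-1}\sum_{|s|\le d}\E\bigl[(1+M(Z_s,R))^q\,\Pi_d^+\bigr]\\
&\le(2d+1)^q\,\E\bigl[(1+M(Z_0,R))^q\bigr](1-\E\delta_0)^{d/2-2}.
\end{align*}
By Minkowski's inequality, $G_k\in L^{q/k}$.

For $\nu\ne0$, $(\ln\Lambda_{n,a})^{(\nu)}$ is a fixed linear combination of
products $\prod_i(\Lambda_{n,a}^{(\nu_i)}/\Lambda_{n,a})$ with $\nu_i\ne0$
and $\sum_i\nu_i=\nu$. By H\"older's inequality, $\prod_iG_{|\nu_i|}$ is
integrable. Thus one integrable function of $Z$ dominates
$(\ln\Lambda_{n,a})^{(\nu)}(\eps)$ for all $n$, $|\nu|\le q$ and
$|\eps|\le R$. By Corollary~\ref{cor:one-sided}, it dominates the limits
$(\ln\sL_a^+)^{(\nu)}(\eps)$ as well. As $Z$ is independent of $\eta$, both
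equalities follow from dominated convergence.
\end{proof}

\end{document}
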